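# A short proof of the existence of Busemann functions in the corner growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Rassoul-Agha and Seppäläinen proved that Busemann functions exist in planar last-passage percolation with general i.i.d. weights, under a local differentiability hypothesis on the limit shape. We give a short proof whose only input about the model is the shape theorem. It rests on one deterministic fact: along an antidiagonal, the defect in the triangle inequality first decreases and then increases. This fact produces the stationary cocycles as limits of Cauchy sequences in $L^1$ of the original probability space. Together with Birkhoff's theorem on a single line, it also gives the almost sure Busemann limits.

## 1. Introduction

### Setting and main theorem

Let $\Omega=\mathbb R^{\mathbb Z^2}$, with shifts $(T_z\omega)_x=\omega_{x+z}$. Under $\mathbb P$ the weights $\omega_x$ are i.i.d., and $\mathbb E|\omega_0|^p<\infty$ for some $p>2$. For $x\le y$ let
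$$G_{x,y}=\max\sum_{i=0}^{n-1}\omega_{x_i},$$
where the maximum is over paths $x=x_0,\dots,x_n=y$ with steps $e_1,e_2$. Thus $G_{x,x}=0$. Put $G_{x,y}=-\infty$ if $x\not\le y$.

The *level* of $x$ is $\ell(x)=x\cdot(e_1+e_2)$. The *direction* of a nonzero $v\in\mathbb R_+^2$ is $\tau(v)=v\cdot e_1/\ell(v)$. The point-to-line passage time with tilt $h\in\mathbb R^2$ is
$$G_n(h)=\max_{\ell(y)=n}\{G_{0,y}+h\cdot y\}.$$

**Shape theorem** (Martin [16, Theorem 5.1]). *There is a deterministic, continuous, concave, 1-homogeneous function $g:\mathbb R_+^2\to\mathbb R$ such that, almost surely,*
$$\Delta_n:=\max_{y\in\mathbb Z_+^2,\ \ell(y)=n}|G_{0,y}-g(y)|=o(n).\tag{1}$$

A *cocycle* will always mean a stationary $L^1$ cocycle: a family of integrable random variables $B(x,y)$, $x,y\in\mathbb Z^2$, such that almost surely
$$B(x,y)+B(y,z)=B(x,z),\qquad B(x+z,y+z)=B(x,y)\circ T_z .$$
Its *mean* is the vector $m$ with $\mathbb EB(x,y)=m\cdot(y-x)$. It is *recovering* if $\min_{i}B(x,x+e_i)=\omega_x$ almost surely.

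Let $U=\{(t,1-t):0<t<1\}$. A point of $U$ is *exposed* if some supporting line of $g|_U$ touches the graph only at that point. A nondegenerate segment of $U$ is a *maximal linear segment* if $g$ is affine on it but on no larger segment of $U$.

**Theorem 1** ([6, Theorem 3.1]). *Let $g$ be differentiable at $\zeta,\eta\in U$, where $\tau(\zeta)\le\tau(\eta)$. Assume that either $\zeta=\eta$ is exposed, or $[\zeta,\eta]$ is a maximal linear segment. Let $m$ be the common value of $\nabla g$ on $[\zeta,\eta]$. Then there is a recovering cocycle $B$ on $\Omega$, with mean $m$, such that the following hold on one event of probability one.*

*(a) For every sequence $v_n\in\mathbb Z_+^2$ with*
$$\ell(v_n)\to\infty,\qquad \tau(\zeta)\le\liminf\tau(v_n)\le\limsup\tau(v_n)\le\tau(\eta),\tag{2}$$
*and for all $x,y\in\mathbb Z^2$, we have $G_{x,v_n}-G_{y,v_n}\to B(x,y)$.*

*(b) If $h=c(e_1+e_2)-m$ with $c\in\mathbb R$, then for $z\in\{e_1,e_2\}$,*
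$$G_n(h)-G_{n-1}(h)\circ T_z\to B(0,z)+h\cdot z .$$

The other principal result of [6] is its Theorem 5.2, which constructs a monotone family of cocycles with no regularity assumption on $g$. Our argument gives this too, on the original space $\Omega$ and with uniqueness. See Theorem 5.

### Previous proofs

Newman's approach to Busemann functions [17] requires curvature of the limit shape. Georgiou, Rassoul-Agha and Seppäläinen [6] proved Theorem 1 without curvature, for weights bounded below. Their proof has two stages.

1. Cocycles are built on an extension of $\Omega$ from the queueing fixed points of Mairesse and Prabhakar [15, 18].
2. The cocycles serve as boundary weights of an auxiliary last-passage model. A two-dimensional uniform ergodic theorem for cocycles [7] determines through which boundary its geodesics exit. Path crossing then gives the limits.

The simplest proof I know of replaces the first stage by the construction of Janjigian and Rassoul-Agha [9], which also removes the lower bound on the weights. Following Damron and Hanson [4], they take subsequential weak limits of Cesàro-averaged laws. The cocycles again live on an extension. This extension need not be ergodic, so the conditional means must be identified. The second stage is still required. Recent work such as [12, Section 3 and Appendix A] relies on this route.

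Janjigian, Rassoul-Agha and Seppäläinen [10] proved that the cocycles are unique and are functions of the weights, without regularity assumptions. They use Licea–Newman coalescence [14] and ideas of Ahlberg and Hoffman [1]. They also treat non-extreme supergradients of $g$, which we do not. The same authors recently proved that $g$ is differentiable on $U$ when $\omega_0^+$ has more than four moments [11]. We use neither result.

### What is new

The contribution is the proof. It uses no queueing theory, weak convergence, extended probability space, ergodic decomposition, uniform ergodic theorem, boundary model or coalescence. Beyond (1), it needs only Birkhoff's theorem and the Efron–Stein inequality.

The main new step is the total variation bound (8). It shows directly that point-to-line increments converge in $L^1$ in the Cesàro sense, and this replaces the first stage. The second stage is replaced by a comparison of two values of one sequence, (9).

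Several ingredients are borrowed.

- Lemma 2 is a form of the path-crossing comparison principle; see [2] and [3, Lemma 1].
- Averaging over the distance to the target so that expectations telescope goes back to [5, 8], and is central in [4, 9].
- Choosing a good base point by the ergodic theorem is standard in proofs of shape theorems; see [4, Section 4.2].
- The final squeeze between neighbouring slopes, and the deduction of (b) from (a), follow [6].

## 2. Preliminaries

Put $d=e_1-e_2$, and read each level as a sequence in the direction $d$. Let
$$\gamma(t)=g(t,1-t),\qquad \Theta=\{\gamma'(t-),\gamma'(t+):0<t<1\}.$$
For $\theta\in\Theta$, write the supporting line of $\gamma$ with slope $\theta$ as $s\mapsto m_\theta\cdot(s,1-s)$. Thus $m_\theta\cdot d=\theta$. The gap
$$\kappa_\theta(s)=m_\theta\cdot(s,1-s)-\gamma(s)$$
is continuous, convex and nonnegative on $[0,1]$. By homogeneity,
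$$m_\theta\cdot y-g(y)=\ell(y)\,\kappa_\theta(\tau(y)).\tag{3}$$
If $\theta=\gamma'(t\pm)$, then with the same sign
$$\kappa_\theta(t)=0,\qquad\kappa_\theta(t\pm\varepsilon)=o(\varepsilon)\quad\text{as }\varepsilon\downarrow0.\tag{4}$$
In that case $m_\theta$ is the one-sided gradient $\nabla g(\xi\pm)$ at $\xi=(t,1-t)$.

The shape theorem also holds in mean:
$$\mathbb E\Delta_n=o(n).\tag{5}$$
Indeed, $\Delta_n$ depends on at most $n^2$ weights and is 1-Lipschitz in each. The Efron–Stein inequality therefore gives $\operatorname{Var}(\Delta_n/n)\le\operatorname{Var}\omega_0$. A sequence with bounded variances that tends to $0$ almost surely has bounded means, by Chebyshev's inequality. So it is bounded in $L^2$ and tends to $0$ in $L^1$.

## 3. The deterministic lemma

Call $u:\{x:\ell(x)\le n\}\to[-\infty,\infty)$ a *solution below level $n$* if
$$u(x)=\omega_x+\max\{u(x+e_1),u(x+e_2)\}\qquad\text{whenever }\ell(x)<n.$$
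The function $G_{\cdot,v}$ is a solution below level $\ell(v)$. If $B$ is a recovering cocycle, then $B(\cdot,0)$ is a solution below every level.

Where a solution is finite, its antidiagonal increments determine the others:
$$\begin{aligned}u(x)-u(x+e_1)&=\omega_x+\big(u(x+e_2)-u(x+e_1)\big)^+,\\ u(x)-u(x+e_2)&=\omega_x+\big(u(x+e_2)-u(x+e_1)\big)^-.\end{aligned}\tag{6}$$

Call a sequence $(r_j)_{j\in\mathbb Z}$ in $(-\infty,\infty]$ a *valley* if, for some $j_0$, it is nonincreasing on $j\le j_0$ and nondecreasing on $j\ge j_0$.

**Lemma 2.** *Let $u,u'$ be solutions below level $n$, with $u$ finite. If $u-u'$ is nonnegative on level $n$, then it is nonnegative on every lower level. The same holds with "nonincreasing" or "a valley" in place of "nonnegative".*

*Proof.* The number $\max(a,b)-\max(a',b')$ lies between $a-a'$ and $b-b'$. So if $(r_j)$ lists the values of $u-u'$ on one level, the values $(q_j)$ on the level below can be indexed so that $q_j$ lies between $r_j$ and $r_{j+1}$. This preserves nonnegativity and monotonicity.

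If $r$ is a valley with bottom $j_0$, then $q$ is nonincreasing on $j\le j_0-1$ and nondecreasing on $j\ge j_0$. Hence $q$ is a valley with bottom $j_0-1$ or $j_0$. ∎

Let $u$ be a finite solution below level $n$, and let $v\in\mathbb Z_+^2$ have level $n$. On level $n$, the function $u-u(v)-G_{\cdot,v}$ equals $0$ at $v$ and $+\infty$ elsewhere. By Lemma 2, the defect
$$R_j=u(jd)-u(v)-G_{jd,v},\qquad j\in\mathbb Z,\tag{7}$$
is a **nonnegative valley**. It is finite when $v-jd\in\mathbb Z_+^2$.

We use two immediate consequences. First, telescoping on each side of the bottom gives
$$\sum_{j=0}^{k-1}|R_j-R_{j+1}|\le R_0+R_k\qquad\text{for }1\le k\le v\cdot e_1.\tag{8}$$
Second, any value smaller than $R_0$ shows on which side of $0$ the bottom lies:
$$R_k<R_0\quad\Longrightarrow\quad\begin{cases}R_1\le R_0&\text{if }k>0,\\ R_1\ge R_0&\text{if }k<0.\end{cases}\tag{9}$$

## 4. Construction of the cocycles

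Write $D_v=G_{0,v}-G_{d,v}$.

**Proposition 3.** *For each $\theta\in\Theta$ there is a recovering cocycle $B^\theta$ on $\Omega$ with mean $m_\theta$. For $\theta\le\theta'$, the variables $D^\theta=B^\theta(0,d)$ satisfy*
$$D^\theta\le D^{\theta'}\ \text{ a.s.},\qquad\mathbb E|D^{\theta'}-D^\theta|=\theta'-\theta.\tag{10}$$

*Proof.* Write $m=m_\theta$ and $\kappa=\kappa_\theta$. For $\ell(x)\le N$ let
$$b_N(x)=\max_{\ell(y)=N}\{G_{x,y}-m\cdot y\},\qquad a_N=\mathbb Eb_N(0).$$
Then $b_N$ is a finite solution below level $N$, and
$$b_N(x+z)=b_{N-\ell(z)}(x)\circ T_z-m\cdot z.\tag{11}$$
By (3), $|b_N(0)|\le\Delta_N+N\min_{0\le i\le N}\kappa(i/N)$. Since $\kappa$ is continuous and has a zero, (1) and (5) give
$$b_N(0)=o(N)\ \text{ a.s.},\qquad a_N=o(N).\tag{12}$$
By telescoping, for each fixed $n$ the Cesàro averages over $N$ of $a_N-a_{N-n}$ tend to $0$.

For a sequence of random variables $Y_N$, defined for large $N$, put
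$$\|Y_N\|_*=\limsup_{K\to\infty}\frac1K\sum_{N\le K}\mathbb E|Y_N|.$$
This satisfies the triangle inequality and is unchanged by shifts of $\omega$ or of the index $N$. On constant sequences it is the $L^1$ norm.

*Step 1: the sequence $X_N=b_N(0)-b_N(d)$ converges in $\|\cdot\|_*$.*

Fix $v\in\mathbb Z_+^2$ of level $n$, and fix $1\le k\le v\cdot e_1$. For $N\ge n$, take $u=b_N$ in (7). By (11), for $0\le j<k$,
$$R_j-R_{j+1}=(X_N-D_{v-jd})\circ T_{jd}.$$
By (11) and (3), for $0\le j\le k$,
$$\begin{aligned}\mathbb ER_j&=m\cdot(v-jd)-\mathbb EG_{0,v-jd}+a_N-a_{N-n}\\ &\le n\,\kappa(\tau(v-jd))+\mathbb E\Delta_n+a_N-a_{N-n}.\end{aligned}$$
The random variable $A=\frac1k\sum_{j=0}^{k-1}D_{v-jd}$ does not depend on $N$. Taking expectations in (8) gives $k\,\mathbb E|X_N-A|\le\mathbb ER_0+\mathbb ER_k$. Averaging over $N$ removes the term $a_N-a_{N-n}$, and leaves
$$\|X_N-A\|_*\le\frac nk\Big(\kappa(\tau(v-kd))+\kappa(\tau(v))+\frac{2\,\mathbb E\Delta_n}n\Big).\tag{13}$$

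Given $0<s<s'<1$, let $n\to\infty$ and choose $v,k$ with $\tau(v-kd)\to s$ and $\tau(v)\to s'$. Then $k/n\to s'-s$, so the right side of (13) tends to
$$\frac{\kappa(s)+\kappa(s')}{s'-s}.$$
By (4), this is arbitrarily small when $\{s,s'\}=\{t,t\pm\varepsilon\}$ and $\varepsilon$ is small.

Hence there are $A_r\in L^1(\mathbb P)$ with $\|X_N-A_r\|_*\to0$ as $r\to\infty$. Since
$$\mathbb E|A_r-A_{r'}|\le\|X_N-A_r\|_*+\|X_N-A_{r'}\|_*,$$
the sequence $(A_r)$ is Cauchy in $L^1(\mathbb P)$. Its limit $D^\theta$ satisfies $\|X_N-D^\theta\|_*=0$.

*Step 2: the cocycle.*

By (11), $b_N(x)-b_N(x+d)$ converges in $\|\cdot\|_*$ to $D^\theta\circ T_x$. By (6), the nearest-neighbour increments of $b_N$ converge to
$$B^\theta(x,x+e_1)=\omega_x+(D^\theta\circ T_{x+e_2})^+,\qquad B^\theta(x,x+e_2)=\omega_x+(D^\theta\circ T_{x+e_2})^-.\tag{14}$$
Summing along a lattice path, each difference $b_N(x)-b_N(y)$ converges in $\|\cdot\|_*$ to some $B^\theta(x,y)\in L^1(\mathbb P)$.

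Such limits are almost surely unique. So $B^\theta$ is additive, it is stationary by (11), and it is recovering by (14). Its expectation $\mathbb EB^\theta(x,y)$ is the Cesàro limit of $m\cdot(y-x)+a_{N-\ell(x)}-a_{N-\ell(y)}$, which is $m\cdot(y-x)$.

*Step 3: monotonicity.*

Let $\theta'\ge\theta$, and define $b_N'$ and $X_N'$ using $m_{\theta'}$. On level $N$, the difference $b_N'(y)-b_N(y)=(m_\theta-m_{\theta'})\cdot y$ is nonincreasing. By Lemma 2 it is nonincreasing on level $0$, so $X_N'\ge X_N$. Hence $D^{\theta'}\ge D^\theta$ almost surely. Since $\mathbb ED^\theta=\theta$, this proves (10). ∎

## 5. Almost sure limits

**Proposition 4.** *Let $\theta\in\Theta$ and $0<s<1$.*

*(a) If $\theta>\gamma'(s-)$, there is $\varepsilon>0$ such that, almost surely, $D_v\le D^\theta$ for all but finitely many $v\in\mathbb Z_+^2$ with $\tau(v)\ge s-\varepsilon$.*

*(b) If $\theta<\gamma'(s+)$, there is $\varepsilon>0$ such that, almost surely, $D_v\ge D^\theta$ for all but finitely many $v\in\mathbb Z_+^2$ with $\tau(v)\le s+\varepsilon$.*

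*Proof.* (a) By concavity, choose $\delta>0$ and $0<\varepsilon<s/3$ so that all chords of $\gamma$ over $[s-3\varepsilon,1]$ have slope at most $\theta-2\delta$. By (1), choose $L$ so that the event
$$H=\{\Delta_n\le\delta\varepsilon n\text{ for all }n\ge L\}$$
has positive probability. Call an integer $k$ *good* if $T_{kd}\omega\in H$.

Apply Birkhoff's theorem to the ergodic shifts $T_d$ and $T_{-d}$. Almost surely,
$$B^\theta(0,kd)=\theta k+o(|k|),$$
and the good integers have density $\mathbb P(H)>0$ in each half-line. In particular, for every large $n$ there is a good $k=k(n)\in[\varepsilon n,2\varepsilon n]$.

Let $v$ have large level $n$, with $\tau(v)\ge s-\varepsilon$. Then $v-kd\in\mathbb Z_+^2$ has level $n$ and direction at least $s-3\varepsilon$. So
$$g(v)-g(v-kd)\le\theta k-2\delta|k|.\tag{15}$$
Since $k$ is good, $G_{kd,v}\ge g(v-kd)-\delta|k|$. Also $G_{0,v}\le g(v)+\Delta_n$. Taking $u=B^\theta(\cdot,0)$ in (7), we obtain
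$$R_0-R_k=B^\theta(0,kd)-G_{0,v}+G_{kd,v}\ \ge\ \delta|k|+\big(B^\theta(0,kd)-\theta k\big)-\Delta_n.$$
The right side does not depend on $v$ and is at least $\delta\varepsilon n-o(n)$, which is positive for large $n$. By (9),
$$D^\theta-D_v=R_0-R_1\ge0.$$

(b) Choose $\delta>0$ and $0<\varepsilon<(1-s)/3$ so that all chords over $[0,s+3\varepsilon]$ have slope at least $\theta+2\delta$. Take a good $k\in[-2\varepsilon n,-\varepsilon n]$. Then (15) holds whenever $\tau(v)\le s+\varepsilon$, and the same estimate gives $R_k<R_0$. Now $k<0$, so (9) gives $D^\theta-D_v\le0$. ∎

**Proof of Theorem 1.** Put $s_-=\tau(\zeta)$, $s_+=\tau(\eta)$ and $\theta=\gamma'(s_-)=\gamma'(s_+)$. Then $m=m_\theta$, so $B=B^\theta$ is a recovering cocycle with mean $m$. In both cases of the hypothesis, $[s_-,s_+]$ is exactly the zero set of $\kappa_\theta$.

(a) Since $\kappa_\theta>0$ outside $[s_-,s_+]$, we have $\gamma'(t+)>\theta$ for $t<s_-$ and $\gamma'(t-)<\theta$ for $t>s_+$. By differentiability at $s_\pm$, these slopes tend to $\theta$ as $t\uparrow s_-$ and $t\downarrow s_+$, respectively. So $\Theta$ contains sequences $\alpha_r\uparrow\theta$ and $\beta_r\downarrow\theta$ with $\alpha_r<\theta<\beta_r$.

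Apply Proposition 4(a) to each pair $(\beta_r,s_-)$, and Proposition 4(b) to each pair $(\alpha_r,s_+)$. On one event of probability one, every sequence satisfying (2) has
$$D^{\alpha_r}\le\liminf_nD_{v_n}\le\limsup_nD_{v_n}\le D^{\beta_r}\qquad\text{for all }r.$$
By (10), both bounds tend almost surely to $D^\theta$. Hence $D_{v_n}\to B(0,d)$.

Intersect the resulting event with all its translates. For fixed $x$, the sequence $v_n-x$ eventually lies in $\mathbb Z_+^2$ and also satisfies (2). Therefore
$$G_{x,v_n}-G_{x+d,v_n}\to B(x,x+d)\qquad\text{for all }x.$$
By (6) and (14), the nearest-neighbour increments converge to those of $B$. Summing them proves (a).

(b) Let $y_N^x$ be a maximizer in the definition of $b_N(x)$. By (3), (1) and (12), almost surely
$$N\kappa_\theta(\tau(y_N^0))=m\cdot y_N^0-g(y_N^0)\le\Delta_N-b_N(0)=o(N).$$
So all limit points of $\tau(y_N^0)$ are zeros of $\kappa_\theta$, and $(y_N^0)$ satisfies (2). By translation, so does $(y_N^z)$. The definition of $b_N$ gives
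$$G_{0,y_N^z}-G_{z,y_N^z}\ \le\ b_N(0)-b_N(z)\ \le\ G_{0,y_N^0}-G_{z,y_N^0}.$$
By (a), both bounds tend to $B(0,z)$. Finally, (11) gives
$$G_N(h)-G_{N-1}(h)\circ T_z=b_N(0)-b_N(z)+h\cdot z,$$
which proves (b). ∎

**Remark.** The variational identities of [6, Theorem 3.2] follow at once from recovery. Put $F(x,y)=m\cdot(y-x)-B(x,y)$. For $h$ as in (b) and $\xi\in[\zeta,\eta]$, using (12),
$$\max_i\{\omega_0+h\cdot e_i+F(0,e_i)\}=c=\lim_n\frac{G_n(h)}n,\qquad\max_i\{\omega_0-B(0,e_i)+m\cdot\xi\}=g(\xi).$$

## 6. The full family of cocycles

This section is not needed for Theorem 1, and it assumes no regularity of $g$. Parts (i)–(v) below are [6, Theorem 5.2], with $\Omega$ in place of the extended space. Existence on $\Omega$ and part (vi) were first obtained in [10].

**Theorem 5.** *There are functions $B^\xi_\pm(\omega,x,y)$, jointly Borel in $(\omega,\xi)\in\Omega\times U$, with the following properties.*

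*(i) For each $\xi$ and each sign, the process $\big(\omega_x,B^\xi_\pm(x,x+e_1),B^\xi_\pm(x,x+e_2)\big)_{x\in\mathbb Z^2}$ is ergodic under $T_{e_1}$ and under $T_{e_2}$. For $I\subset\mathbb Z^2$, the collection of these variables over all $x\in I$, all $\xi$ and both signs is independent of the weights outside $I+\mathbb Z_+^2$.*

*(ii) $B^\xi_\pm$ is a recovering cocycle with mean $\nabla g(\xi\pm)$.*

*(iii) Two members of the family with the same mean agree for every $\omega$.*

*(iv) On one event of probability one, for all $x$ and all $\xi,\zeta$ with $\tau(\xi)<\tau(\zeta)$,*
$$B^\xi_-(x,x+e_1)\ge B^\xi_+(x,x+e_1)\ge B^\zeta_-(x,x+e_1),$$
*and the reverse inequalities hold with $e_2$ in place of $e_1$. On the same event, for every $\zeta$, $B^{\xi}_\pm(x,y)\to B^\zeta_+(x,y)$ as $\tau(\xi)\downarrow\tau(\zeta)$.*

*(v) For each fixed $\zeta$, almost surely $B^\xi_\pm(x,y)\to B^\zeta_-(x,y)$ as $\tau(\xi)\uparrow\tau(\zeta)$. The limits in (iv) and (v) also hold in $L^1$.*

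*(vi) On any measure-preserving extension of $(\Omega,\mathbb P,(T_z))$, every recovering cocycle with mean $\nabla g(\xi\pm)$ equals $B^\xi_\pm$ almost surely.*

*Proof.* For (i)–(v) we only need to choose versions of the variables $D^\theta$.

Let $\Theta_0$ be a countable dense subset of $\Theta$. Include in it the maximum of $\Theta$, if there is one, and the countably many points of $\Theta$ that are isolated from the left. Fix Borel versions of $D^\theta$ for $\theta\in\Theta_0$. By (10), there is a shift-invariant Borel event $\Omega_1$ of probability one on which $\theta\mapsto D^\theta$ is nondecreasing and left-continuous on $\Theta_0$. For $\theta\in\Theta$ set
$$\widehat D^\theta=\sup\{D^\alpha:\alpha\in\Theta_0,\ \alpha\le\theta\}\ \text{ on }\Omega_1,\qquad\widehat D^\theta=0\ \text{ off }\Omega_1.$$
This function is finite and jointly Borel. It is nondecreasing and left-continuous in $\theta\in\Theta$. By (10), for each fixed $\theta$ it almost surely equals $D^\theta$ and is almost surely right-continuous at $\theta$.

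For $\xi=(t,1-t)$, define $B^\xi_\pm$ on edges by (14), with $\widehat D^{\gamma'(t\pm)}$ in place of $D^\theta$. Extend it to all pairs $(x,y)$ by summing along fixed lattice paths. Then (ii) follows from Proposition 3, and (iii) holds by construction.

By concavity, $\gamma'(t-)\ge\gamma'(t+)\ge\gamma'(s-)$ for $t<s$. Also $\gamma'(t\pm)\uparrow\gamma'(s+)$ as $t\downarrow s$, and $\gamma'(t\pm)\downarrow\gamma'(s-)$ as $t\uparrow s$. These facts give (iv) and (v), with convergence in $L^1$ by (10).

The processes in (i) are factors of an i.i.d. field, so they are ergodic under every nonzero shift. The variable $D^\theta\circ T_{x+e_2}$ is an $L^1$ limit, along a subsequence, of $b_N(x+e_2)-b_N(x+e_1)$. It therefore agrees almost surely with a function of the weights in $x+\mathbb Z_+^2$. Applying this to the countably many $\theta\in\Theta_0$ and $x\in I$ proves the independence.

For (vi), let $\widetilde B$ be a recovering cocycle with mean $m_\theta$ on an extension. Repeat Step 1 of Proposition 3 with $u=\widetilde B(\cdot,0)$. The term $a_N-a_{N-n}$ is now absent, so (13) holds with $\mathbb E|\widetilde B(0,d)-A|$ on the left. Thus the same sequence $A_r$ converges in $L^1$ to $\widetilde B(0,d)$, and $\widetilde B(0,d)=D^\theta$ almost surely. Stationarity and (6) give $\widetilde B=B^\theta$. ∎
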